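\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\def\eps{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Folded nodes, canards and the failure of Farey arithmetic\\ for mixed-mode oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A folded node with a global return is the standard mechanism for mixed-mode oscillations, and the resulting patterns are commonly expected to follow Farey arithmetic. We determine these patterns for a generic smooth folded node with strong timescale separation, as the return crosses the strong canard and all the secondary canards. At every parameter value, at most two periodic orbits attract a fixed neighbourhood of the singular cycle, up to a set smaller than any power of $\eps$. There is no Farey tree. Depending on the sign of one derivative of the return, the transition from $1^k$ to $1^{k+1}$ is either a hysteresis loop or an infinite cascade through the overlapping patterns $1^k(1^{k+1})^n$. Its width is an explicit multiple of $\sqrt{\eps\log(1/\eps)}$. All other words in these two blocks occur at nearby parameters as unstable orbits.
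\end{abstract}

\section{Introduction}

\subsection{Motivations}
A mixed-mode oscillation (MMO) alternates large relaxation loops with small-amplitude oscillations (SAOs). Its \emph{signature} is a word in the blocks $1^k$, where $1^k$ stands for one large loop and $k$ small ones. In experiments and simulations~\cite{MS,Koper}, signatures often obey \emph{Farey arithmetic}. Between the parameter intervals of two neighbouring words one finds their concatenation, and the mean number of SAOs climbs a devil's staircase.

The usual explanation of MMOs is a folded node combined with a global return~\cite{BKW,review}. Desroches, Guillamon, Ponce, Prohens, Rodrigues and Teruel~\cite{source} built a piecewise-linear (PWL) version of this mechanism. As a next step they proposed to recover, for their model, the Farey structure attributed to the smooth case. This raises a question about the smooth case itself: which stable signatures does a folded node produce? We answer it here.

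\subsection{Review of the literature on folded-node MMOs}

\subsubsection{Local analysis}
The strong and weak canards were studied in~\cite{Benoit,SW01}, and the secondary canards in~\cite{GH,W05,Kris}. They cut the attracting slow manifold into sectors of rotation. Exit times given by the square root of a logarithm appear, for instance, in the stochastic analysis of~\cite{BGK}.

\subsubsection{Global analysis}
Br{\o}ns, Krupa and Wechselberger~\cite{BKW} obtained stable one-block MMOs when the return lands inside the funnel or inside a sector. Theirs is the closest earlier work. Krupa {\it et al.}~\cite{KVDC} pointed out that the passage between sectors had not been analysed in detail, and expected chaos there. Guckenheimer~\cite{G08} and Kuehn~\cite{Kuehn} investigated the return map geometrically and numerically, distinguishing canards that jump back from canards that jump away. Analytical results on sequences of signatures, such as~\cite{KPK}, concern systems with three timescales, in which the eigenvalue ratio of the node tends to zero.

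\subsubsection{Interval maps}
Piecewise contractions with two increasing branches produce Farey trees. With one increasing and one decreasing branch they produce \emph{period incrementing}; see the survey~\cite{GAK}. We use the ordering argument behind the second scenario. Our map is not a contraction, however: it is unbounded near each canard.

\subsection{Main results of the paper}
Consider a $C^\infty$ system
\begin{equation}\label{sys}
\dot x=f_1(x,y,z,\eps,\delta),\qquad \dot y=f_2(x,y,z,\eps,\delta),\qquad \eps\dot z=g(x,y,z,\eps,\delta).
\end{equation}
Give $x,y,z,\eps$ the weights $2,1,1,2$. Write $O_i$ for a smooth function whose Taylor series has no terms of weight below $i$. A singular orbit is \emph{regular} if its fast segments land at attracting normally hyperbolic points of the critical manifold, and its slow arcs leave that manifold only at jump points. These are nondegenerate folds that are not folded singularities. We assume the following.
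\begin{itemize}
\item[(H1)] Near the origin, $f_1=\mu y-(1+\mu)z+O_2$, $f_2=1$ and $g=x+z^2/2+O_3$, where $\mu=\mu(\delta)\in(0,1)$ and $1/\mu(0)\notin\mathbb N$.
\item[(H2)] For $\delta=0$, the fast fibre leaving the origin continues as a regular singular orbit whose last slow arc lies on the singular strong canard.
\item[(H3)] Let $S(y,\delta)$ be the signed distance from that canard, positive in the funnel, at which the fold point with coordinate $y$ returns. Then $\partial_\delta S(0,0)>0$ and $c:=\partial_yS(0,0)/\partial_\delta S(0,0)\ne0$.
\end{itemize}
Every folded node with eigenvalue ratio $\mu$ can be put in the form (H1)~\cite[Proposition~2.1]{W05}. The sign of $c$ is negative for an S-shaped manifold $x=\phi(z)$ on which $x$ is monotone along each slow arc. It can be reversed by changing the reduced flow on the other attracting sheet. We count SAOs as the local maxima of $z-\mu y$ during the passage near the origin.

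\subsubsection{Local dynamics}
At each maximal canard the return map has a spike of the form $\sqrt{\log(1/|s|)}$, with \emph{different} coefficients on its two sides. Their ratio is
\begin{equation}\label{kappa}
\kappa=\left(\frac{2\mu^\mu}{(1+\mu)^\mu}\right)^{1/(1-\mu)}>1.
\end{equation}
The width of every transition is then asymptotic to
\[
\Delta=|c|\,(\kappa-1)\sqrt{\mu\,\eps\log(1/\eps)},\qquad \mu=\mu(0).
\]

\subsubsection{Global dynamics}
We call a periodic orbit \emph{stable} if it is hyperbolic and attracting, or if it is a one-block saddle-node cycle, which attracts from one side.

\begin{theorem}\label{main}
Assume \textup{(H1)--(H3)}. There are a cross-section $\Sigma$ of the singular strong canard, a number $\bar\delta>0$, and finitely many values $\delta_0(\eps)<\dots<\delta_m(\eps)$ of size $O(\eps^{(1-\mu)/2})$ with the following properties. Put $\theta_k=(\delta-\delta_k)/\Delta$. Fix $N>0$ and $\eta\in(0,1/2)$, and let $\eps$ be small enough.
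\begin{itemize}
\item[a)] For every $|\delta|\le\bar\delta$ there are one or two stable periodic orbits whose basins cover $\Sigma$ up to a set of area at most $\eps^N$. We call them the attractors. Any other periodic orbit of the return map on $\Sigma$ is unstable or passes within $\eps^N$ of a maximal canard.
\item[b)] Outside the windows $\{-\eta\le\theta_k\le1+\eta\}$ there is one attractor, and it has a single block. This block is $1^0$ before window $0$, and $1^k$ between windows $k-1$ and $k$.
\item[c)] Let $c>0$ and $\theta_k\in[-1,2]$. The only possible attractors are $1^k$ and $1^{k+1}$. The first is present for $\theta_k\le1-\eta$ and the second for $\theta_k\ge\eta$.
\item[d)] Let $c<0$ and $\theta_k\in[-1,2]$, and put $W_n=1^k(1^{k+1})^n$ for $n\ge0$. The set of attractors is one of
\[
\{W_n\},\qquad\{W_n,W_{n+1}\},\qquad\{1^{k+1}\}.
\]
It is $\{W_1\}$ for $\eta\le\theta_k\le1-\eta$. For every $n\ge0$, the pair $\{W_n,W_{n+1}\}$ occurs on a nonempty open set of parameters.
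\item[e)] If $c>0$ and $\theta_k\in[-1,-\eta]$, or if $c<0$ and $\theta_k\in[1+\eta,2]$, there is a horseshoe realising every bi-infinite sequence of the blocks $1^k$ and $1^{k+1}$.
\end{itemize}
\end{theorem}

In particular, the Farey mediant $(1^k)^21^{k+1}$ of $W_0$ and $W_1$ is never an attractor. Across a window, the mean number of SAOs per loop takes only the values $k+n/(n+1)$ and $k+1$. No parameter values are excluded, so a Farey tree of attractors cannot hide in small gaps.

\subsection{Outline of the paper}
Section~\ref{s:maps} classifies the relevant interval maps. Section~\ref{s:local} describes the passage through the node. Section~\ref{s:global} combines the two and proves Theorem~\ref{main}. The three propositions used are proved in the appendices. The letter $C$ denotes varying positive constants, and $A\asymp B$ means $C^{-1}\le A/B\le C$.

\section{Interval maps with a logarithmic spike}\label{s:maps}
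Fix $N,M,C_0$ and let $L$ be large. On $J=\{e^{-NL}\le|X|\le ML\}$ consider a $C^3$ map $\psi:J\to[-ML,ML]$ with branches
\[
I(X)=h_I\big(\log\tfrac1{|X|}\big)\quad(X<0),\qquad D(X)=h_D\big(\log\tfrac1{|X|}\big)\quad(X>0).
\]
We assume, for $h=h_I$ and $h=h_D$, that
\begin{equation}\label{hyp}
C_0^{-1}\le h'\le C_0,\qquad |h''|+|h'''|\le C_0/L,\qquad |h_I(0)-h_D(0)|\ge L/C_0.
\end{equation}
Thus $I$ increases and $D$ decreases. Both are strictly convex, and both have positive Schwarzian derivative, equal to $(\frac12+O(1/L))X^{-2}$. Put
\[
\mathcal C=\{|X|<e^{-\sqrt L}\},\qquad \mathcal O=J\setminus\mathcal C.
\]
On $\mathcal O$ the two branches have disjoint ranges, since
\begin{equation}\label{ranges}
I=h_I(0)+O(\sqrt L),\qquad D=h_D(0)+O(\sqrt L).
\end{equation}
We label periodic orbits by their itineraries. A \emph{stable} orbit is a hyperbolic attracting one or a fixed point with $I'=1$.

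\begin{proposition}\label{p:maps}
For large $L$ the following statements hold.
\begin{itemize}
\item[a)] The points whose orbits leave $J$ have measure at most $L^Ce^{-NL}$. Almost every other orbit converges to a stable periodic orbit. Stable orbits lie in $\mathcal O$, and all other periodic orbits are repelling.
\item[b)] If $h_I(0)<h_D(0)$, the stable orbits are fixed points, at most one on each branch.
\item[c)] If $h_I(0)>h_D(0)$, the set of stable orbits is $\{I\}$, $\{DI^n\}$ or $\{DI^n,DI^{n+1}\}$ for some $n\ge0$. If $I$ has a fixed point in $\mathcal O$, no periodic orbit in $\mathcal O$ uses $D$.
\end{itemize}
\end{proposition}
\begin{proof}See Appendix A.\end{proof}

\section{Three-dimensional slow-fast systems: local dynamics near a folded node}\label{s:local}

\subsection{General setting}
For $y\ne0$ put $e=\eps/y^2$, $\zeta=z/y$ and $\xi=x/y^2$, and use $\Theta=y^2/(2\eps)$ as time. Then
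\[
y'=ey,\quad e'=-2e^2,\quad \zeta'=\xi+\tfrac12\zeta^2-e\zeta+O(y),\quad \xi'=e\big(\mu-(1+\mu)\zeta-2\xi+O(y)\big).
\]
This is a chart of the blow-up used in~\cite{SW01}. The arc $y=e=0$, $\xi=-\zeta^2/2$, $\mu/2\le\zeta\le2$ consists of equilibria whose only nonzero eigenvalue is $\zeta$. Near it there are a centre manifold and an invariant unstable fibration, of any prescribed finite smoothness and including the dependence on $\delta$~\cite{Fen}. The fibres lie in the sets where $(y,e)$ is constant. Straightening these objects replaces $(\zeta,\xi)$ by coordinates $(v,w)$ in which
\begin{equation}\label{chart}
v'=eZ(y,e,v),\qquad w'=\Lambda(y,e,v,w)\,w,
\end{equation}
\[
Z(0,0,v)=-(v-1)(v-\mu)/v,\qquad \Lambda(0,0,v,0)=v.
\]
Here $v=\zeta$ on $\{w=0\}$, and $w$ increases with $g$. The set $\{w=0\}$ is an attracting slow manifold for $y<0$ and a repelling one for $y>0$. \emph{Maximal canards} are the orbits that lie on both.

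Let $v=v_s(y)$, with $v_s(0)=1$, be the singular strong canard. On a section $y=-y_0$, with $y_0>0$ small, let $s$ be a positive multiple of $v_s-v$; the factor is fixed in Appendix C. We take $\Sigma=\{|s|\le\bar s,\ |w|\le\bar w\}$. We measure $S$ in the coordinate $s$ and scale $\delta$ so that $\partial_\delta S(0,0)=1$.

\subsection{Singular flow}
To leading order the reduced flow is $z\,dz/dy=(1+\mu)z-\mu y$. It has the first integral $|z-y|/|z-\mu y|^\mu$. Consider a singular orbit that leaves the repelling part of the strong canard at $y=z=y_1>0$. If it jumps away, it escapes with $y=y_1$. If it jumps back, it lands at $z=-y_1$ and drifts to a jump point $(y,z)=(y_2,0)$ with $y_2>y_1$. The first integral gives $y_2=\kappa y_1$, which explains~\eqref{kappa}. We put $\kappa_-=1$ and $\kappa_+=\kappa$.

\subsection{Canards of the rescaled system}
The scaling $y=\sqrt\eps\,t$, $z=\sqrt\eps\,u$ makes~\eqref{sys} a regular $O(\sqrt\eps)$ perturbation of
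\begin{equation}\label{nf}
u''=uu'-(1+\mu)u+\mu t.
\end{equation}
This equation is also the restriction of~\eqref{chart} to $y=0$. A solution that stays in the chart as $|t|\to\infty$ has $w=0$, because $\Lambda>0$. The solutions $u=t$ and $u=\mu t$ therefore give $Z(0,e,1)=Z(0,e,\mu)=0$.

\begin{proposition}\label{p:nf}
Let $0<\mu<1$. Equation~\eqref{nf} has solutions $u_\sigma$, analytic in $\sigma\in\mathbb R$, with $u_\sigma=t+\sigma|t|^\mu+o(|t|^\mu)$ and $u_\sigma'\to1$ as $t\to-\infty$. For each $\sigma$, one of the following holds.
\begin{itemize}
\item[a)] The solution tends to $+\infty$ at a finite time $Y(\sigma)$, with $u'-u^2/2=o(u^2)$. This case is open, and $Y$ is analytic.
\item[b)] The solution is global and $u'\to1$ as $t\to+\infty$. At every large $t$ it has $w=0$ and $\partial_\sigma w<0$. We call $\sigma$ a canard value.
\end{itemize}
The number of maxima of $u_\sigma-\mu t$ is bounded over all canard values.
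\end{proposition}
\begin{proof}See Appendix B.\end{proof}

Transversality along the strong canard is proved in~\cite{SW01}, and secondary canards near the resonances are treated in~\cite{W05,Kris}. We need transversality along every canard, so we include a proof.

\subsection{The return map for $\eps>0$}
From now on,
\[
L=\log(1/\eps),\qquad\rho=\sqrt{\eps L},\qquad\sigma=s\,\eps^{-(1-\mu)/2}.
\]
Let $\Pi$ be the return map of $\Sigma$ and $P(s)$ the $s$-component of $\Pi(s,0)$. In the next statement $\mu$, $\kappa$ and $c=\partial_yS(0,\delta)$ are evaluated at $\delta$.

\begin{proposition}\label{p:ret}
The canard values form a finite set $0=\sigma_0<\dots<\sigma_m$. Fix an order of smoothness $j$. There are a constant $K$ and functions
\[
\hat\delta=S(0,\delta)+O(\eps^{2/3}),\qquad s_k=\eps^{(1-\mu)/2}(\sigma_k+o(1)),
\]
with $\partial_\delta(\hat\delta-s_k)=\partial_\delta S(0,\delta)+o(1)$, such that the points $(s_k,0)$ lie on maximal canards. The following statements hold as $\eps\to0$, uniformly for small $\delta$.
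\begin{itemize}
\item[a)] $P=\hat\delta+\sqrt\eps\,(cY(\sigma)+o(1))$ in $C^j$, on compact sets of $\sigma$ containing no canard value.
\item[b)] If $s=s_k\pm\eps^{(1-\mu)/2}e^{-T\lambda}$, then as $T\to\infty$ and $\eps T\to0$,
\[
P=\hat\delta+\sqrt{\eps T}\,\big(c\kappa_\pm\sqrt{2\lambda}+o(1)\big)
\]
in $C^j$ with respect to $\lambda$, on compact subsets of $(0,\infty)$.
\item[c)] If $\sigma\le-K$, then $|P-\hat\delta|\asymp|sP'|\asymp|s|^{1/(1-\mu)}$.
\item[d)] If $\sigma\ge K$, then $P-\hat\delta=O(\rho)$ and $|sP'|\asymp\sqrt{\eps/\log\sigma}$.
\item[e)] For each $N$, $\Pi(s,w)=(P(s),0)+O(e^{-1/(C\eps)})$ in $C^j$ on the set where all $|s-s_k|\ge\eps^N$.
\item[f)] On that set, and for $\sigma$ bounded above, the number of SAOs is $\#\{k:s_k<s\}$.
\end{itemize}
\end{proposition}
\begin{proof}See Appendix C.\end{proof}

\section{Three-dimensional slow-fast systems: global return and stable MMOs}\label{s:global}
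We now prove Theorem~\ref{main}. We are free to increase $N$. Call the strips $|s-s_k|<\eps^N\rho/L$ the \emph{holes}. Outside them, Proposition~\ref{p:ret} gives, for small $\bar s$,
\begin{equation}\label{bounds}
|P(s)-\hat\delta|\le C\max(-s,0)^{1/(1-\mu)}+C_N\rho,\qquad |P'(s)|\le\tfrac12\ \text{ if all }|s-s_k|\ge\rho.
\end{equation}

\subsection{A trapping strip}
Put $b=|\delta|+\eps^{(1-\mu)/2}$ and
\[
B=\big\{(s,w)\in\Sigma:\ |s-\hat\delta|\le C'b^{1/(1-\mu)}+2C_N\rho\big\},
\]
with $C'$ large. By~\eqref{bounds}, if $\bar\delta$ is small then $\Pi$ maps $B$ minus the holes into $B$. We claim that every orbit enters $B$ or a hole, and that small sets have small preimages along the way.

As long as $s<0$ and $|s|^{1/(1-\mu)}\ge b$, we have
\[
|P(s)|\le C|s|^{1/(1-\mu)}\asymp|sP'(s)|.
\]
This phase therefore lasts $O(\log L)$ steps. It uses a single monotone branch, and the product of the derivatives telescopes to at least $\eps^C$. One more step gives $|s|\le Cb$, and the next lands in $B$.

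Each of these last two steps pulls a set of length $\ell$ back to a set of length at most $\eps^{-C}\ell^{1/C}$, with $C$ independent of $N$. Indeed, $|P'|\ge\eps^C$ in cases b)--d) of Proposition~\ref{p:ret}. Those cases also show that $Y'\ne0$ near the canard values and for large $|\sigma|$. Since $Y$ is analytic, it has finitely many critical points, each of finite order. Take $j$ larger than these orders. Then $P$ has boundedly many monotone pieces, and the set $\{|P'|<\ell^{1/2}\}$ has length at most $\eps^{-C}\ell^{1/C}$. Off this set the estimate is immediate. When $\ell$ is a power of $\eps$, exponentially small errors do not affect these bounds, so they hold for $\Pi$ along each line $w=\text{const}$.

Since $N$ is arbitrary, it suffices to prove the area bound in a) for the dynamics in $B$.

If $|\hat\delta-s_k|\ge A\rho$ for all $k$, with $A$ large, then $B$ is at distance at least $\rho$ from every $s_k$. So $\Pi$ is a contraction of $B$. Its fixed point is the only attractor, and Proposition~\ref{p:ret}~f) gives the signatures stated in b).

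\subsection{Reduction to an interval map}
Now let $|\hat\delta-s_k|\le A\rho$. Then $\delta$ is bounded by a positive power of $\eps$, so $\mu$, $\kappa$ and $c$ may be evaluated at $\delta=0$. Put
\[
X=\sgn(c)\,(s-s_k)L/\rho,\qquad\ell=\log(1/|X|).
\]
Apply Proposition~\ref{p:ret}~b) with $T=L$. On the side $\pm(s-s_k)>0$, the new value of $X$ is
\begin{equation}\label{hpm}
h_\pm(\ell)=L\left(\sgn(c)\frac{\hat\delta-s_k}{\rho}+|c|\kappa_\pm\sqrt{\mu+2\ell/L}+o(1)\right),
\end{equation}
with error in $C^j$ with respect to $\ell/L$. These functions satisfy~\eqref{hyp}, because $\kappa>1$. Choose $M$ so that $[-ML,ML]$ contains their values and the strip $B$.

To remove the dependence on $w$, we find an invariant line field $dX/dw=\nu(X,w)$ by solving
\[
\nu=\chi\,\frac{(\nu\circ\Pi)\,\partial_w\Pi_2-\partial_w\Pi_1}{\partial_X\Pi_1-(\nu\circ\Pi)\,\partial_X\Pi_2}.
\]
Here $\chi(X)$ is a cutoff, equal to $1$ near $J$ and supported in $\{\eps^{N+1}\le|X|\le2ML\}$. There $|\partial_X\Pi_1|\ge1/(CL)$, the other three partial derivatives are exponentially small in $C^5$, and all derivatives involved are $O(\eps^{-C})$. The right-hand side therefore maps the unit ball of $C^5$ into an exponentially small ball, and it contracts the $C^0$ norm.

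The fixed point defines a $C^4$ foliation whose leaves $\Pi$ contracts and maps into leaves. The induced map $\psi$ on leaves is exponentially $C^3$-close to~\eqref{hpm} and depends continuously on $\delta$. Periodic orbits of $\psi$ correspond to those of $\Pi$, and basins are unions of leaves. Proposition~\ref{p:maps} now gives statement a).

\subsection{Hysteresis and period incrementing}
Define $\delta_k$ by $\hat\delta-s_k=-\max(c,c\kappa)\sqrt\mu\,\rho$. Write $\theta=\theta_k$ and $\Gamma=|c|(\kappa-1)\sqrt\mu\,L$. Up to errors $o(L)$, formula~\eqref{hpm} gives
\[
\begin{array}{c|cccc}
&\text{block of }I&\text{block of }D&h_I(0)&h_D(0)\\\hline
c>0&1^k&1^{k+1}&\Gamma(\theta-1)&\Gamma\theta\\
c<0&1^{k+1}&1^k&\Gamma(1-\theta)&-\Gamma\theta
\end{array}
\]
Suppose that $h_I(0)/L$ is bounded away from zero. By~\eqref{ranges}, $I$ has an attracting fixed point if $h_I(0)<0$, and no fixed point in $\mathcal O$ if $h_I(0)>0$. The same holds for $D$ with the signs reversed. For $c<0$ and $\eta\le\theta\le1-\eta$, orbits in $\mathcal O$ alternate in sign. Together with Proposition~\ref{p:maps}, this proves b), c) and all of d) except its last assertion.

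For that assertion, let $\theta_\infty=1+o(1)$ be the least $\theta\ge-1$ at which $I$ has a stable fixed point. Let $U_n\subset[-1,\theta_\infty)$ be the set on which $DI^n$ is stable. These sets are relatively open and cover the interval. Moreover $-1\in U_0$, and $U_n\cap U_{n'}=\emptyset$ when $|n-n'|\ge2$.

No $U_n$ accumulates at $\theta_\infty$. Otherwise, in the limit, a periodic orbit $DI^n$ and a fixed point of $I$ would coexist in $\mathcal O$. Hence $\bigcup_{i\le n}U_i$ and $\bigcup_{i>n}U_i$ are both nonempty. By connectedness they meet, so $U_n\cap U_{n+1}\ne\emptyset$.

Finally, in the situation of e), both $h_I(0)$ and $h_D(0)$ are negative and of order $L$. For large $N$, both inverse branches are defined on $[-1,1]$ and contract it onto disjoint subintervals. Since $\Pi$ is injective and contracts the leaves, this gives a horseshoe on two symbols. The symbols are the blocks $1^k$ and $1^{k+1}$. This completes the proof of Theorem~\ref{main}.\qed

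\section{Conclusion}
The stable patterns of a generic folded node are governed by one asymmetry: a canard that jumps back leaves the fold $\kappa$ times later than one that jumps away. The two branches of the return map then have opposite orientations and separated ranges. This forces hysteresis or period incrementing.

The theorem has limits. It fixes a nonresonant $\mu$ and requires $c\ne0$, and the proof needs $\log(1/\eps)$ to be large. It therefore does not contradict Farey sequences observed at moderate $\eps$ or near a folded saddle-node. It also leaves unclassified the orbits that come closer to a maximal canard than any power of $\eps$, although it shows that they carry negligible measure. We have not analysed the PWL model of~\cite{source}. Our result does change the benchmark for such models: in this regime, agreement with a smooth folded node means the diagram of Theorem~\ref{main}.

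\section*{Appendix A}
We prove Proposition~\ref{p:maps}. The main step is to bound the contraction along orbits that enter $\mathcal C$.

\begin{lemma}\label{l:sum}
Let $y_{i+1}=\beta(y_i)$ for $0\le i<n$, and let $R\ge1$. On the interval spanned by $y_0,\dots,y_{n-1}$, suppose that $\beta$ has negative Schwarzian derivative, $|\beta|\le R$ and $0<\beta'\le R|\beta|$. If $|y_0|\le1/(8R)$ or $y_0y_1<0$, then $\sum_{i\le n}(\beta^i)'(y_0)\le CR^4$.
\end{lemma}
\begin{proof}
The sequence is monotone. Put $d_i=|y_{i+1}-y_i|$.

Suppose that $d_0<1/(8R)$, so that $|y_0|\le1/(8R)$. Inductively, $|y_i|\le3/(8R)$, and $\beta'\le R|y_i|e^{1/8}<1/2$ between $y_{i-1}$ and $y_i$, whence $d_i\le d_{i-1}/2$. The sum is then at most $2$.

Suppose instead that $d_0\ge1/(8R)$. Choose $\xi_l$ between $y_l$ and $y_{l+1}$ with $\beta'(\xi_l)=d_{l+1}/d_l$. The Schwarzian condition makes $\beta'$ unimodal. So all but one of $\beta'(y_0),\dots,\beta'(y_i)$ can be bounded by distinct $\beta'(\xi_l)$ with $l<i$. Thus $(\beta^{i+1})'(y_0)\le R^2d_i/d_0$, and $\sum d_i\le d_0+2R$.
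\end{proof}

\paragraph{Backward orbits.}
Let $\gamma$ separate the two ranges in~\eqref{ranges}. A point $X_0\in\mathcal C$ has at most one maximal backward orbit $X_1,X_2,\dots$ in $\mathcal O$. We claim that
\begin{equation}\label{sum}
\sum_i|(\psi^i)'(X_i)|^{-1}\le L^C.
\end{equation}
The inverse branches $\beta_I<0$ and $\beta_D>0$ have negative Schwarzian derivative and satisfy $|\beta'|\asymp|\beta|$. By Lemma~\ref{l:sum},
\begin{equation}\label{run}
\sum_i(\beta_I^i)'(X)\le L^C\qquad\text{if }X\in\mathcal C,\ \text{ or }X>0,\ \text{ or }X<0<I(X).
\end{equation}
In the last case, either $|X|$ is small enough for the lemma, or we apply it at $I(X)$ and divide by $\beta_I'(I(X))\asymp|X|$.

If $h_I(0)<h_D(0)$, the backward orbit uses only $\beta_D$ when $X_0>\gamma$, and only $\beta_I$ when $X_0<\gamma$. Lemma~\ref{l:sum}, applied to the square of that branch, gives~\eqref{sum}.

Let $h_I(0)>h_D(0)$. Going backwards from $X$, we apply $\beta_I$ until the result is below $\gamma$, say $n(X)$ times, and then apply $\beta_D$. The function $n$ is nondecreasing. Let $p_0=X_0$, let $p_1,p_2,\dots$ be the subsequent positive terms, and put $n_i=n(p_i)$. For $i\ge1$ we have $p_0<p_i$, and also $\beta_I(p_i)<p_0$ if $n_i\ge1$. Hence $n_i\in\{n_0,n_0+1\}$. The same inequalities give $p_{i+1}<p_1$ if $n_i=n_0$, and $p_{i+1}>p_1$ if $n_i=n_0+1$. By induction, $n_i=n_1$ for all $i\ge1$.

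Apart from an incomplete final block, the backward orbit is therefore obtained by iterating a single map, $F=\beta_D\beta_I^{n_0}$ or $F=\beta_I\beta_D\beta_I^{n_0}$. By~\eqref{run}, $|F'|\le L^C|F|$ at these iterates and between them. Apply Lemma~\ref{l:sum} to $F^2$, and use~\eqref{run} for the intermediate terms. This proves~\eqref{sum}.

A backward step that lands in $\mathcal C$ has derivative $O(e^{-\sqrt L})$, and $L^Ce^{-\sqrt L}\to0$. Splitting at visits to $\mathcal C$ and summing a geometric series, we see that~\eqref{sum} also holds for the sum over \emph{all} preimages of $X_0$. Consequently,
\[
\sum_i|\psi^{-i}(E)|\le L^C|E|\qquad\text{for measurable }E\subset\mathcal C.
\]
This gives the measure bound in a). By the Borel--Cantelli lemma, almost every orbit visits $\mathcal C$ finitely often. Finiteness of the sum also shows that every periodic orbit meeting $\mathcal C$ has a multiplier of modulus greater than one.

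\paragraph{Orbits that stay in $\mathcal O$.}
Let $h_I(0)<h_D(0)$. If a negative point has a positive image, so do all positive points. If a positive point has a negative image, so do all negative points. An orbit thus changes sign at most once.

Let $h_I(0)>h_D(0)$. If $I$ has a fixed point in $\mathcal O$, all values of $D$ lie below it, so every orbit is eventually negative. In general, say that $X>0$ has type $n$ if its next positive iterate is $F(X)=I^n(D(X))$. The type is nondecreasing in $X$. Suppose that $X'$ has larger type than $X$. Since $I(D(X'))>D(X)$, we get $I^{n+1}(D(X'))>F(X)>0$. So $X'$ has type $n+1$, and $F(X')>F(X)$. There are thus at most two types, and they are consecutive. As in the previous case, the type changes at most once along an orbit.

Every orbit in $\mathcal O$ is therefore eventually governed by $I$ or by one map $F=I^n\circ D$. In the first case it converges to a fixed point, and by convexity at most one fixed point has $I'\le1$. In the second case $F$ is decreasing, so the orbit converges to the unique fixed point or to a two-cycle.

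Since $F$ has positive Schwarzian derivative, $((F^2)')^{-1/2}$ is strictly concave. Between the points of a two-cycle it takes the value $1$ at least twice, by the mean value theorem. So two-cycles are repelling. At a fixed point with $F'=-1$ we have $(F^2)''=0$ and $(F^2)'''>0$, so this point repels too. Only countably many orbits converge to repelling periodic orbits. All assertions of Proposition~\ref{p:maps} follow.\qed

\section*{Appendix B}
We prove Proposition~\ref{p:nf}. Put $\tau=\mu t$, $p=u-\tau$, $a=p'$ and $\vartheta=a/p$, and let $U'=u$. Then
\begin{equation}\label{pa}
a'=ua-p,\qquad\vartheta'=u\vartheta-1-\vartheta^2=a+\tau\vartheta-1-\vartheta^2.
\end{equation}
Unless $p\equiv0$, the zeros of $p$ and of $a$ are simple.

\paragraph{The family $u_\sigma$.}
Write $u=t+|t|^\mu Q$ for $t\le-t_0$. It suffices to solve
\[
Q'=\frac{\mu Q}{|t|}-\mu|t|^{-\mu}\int_{-\infty}^te^{U(t)-U(t')}|t'|^\mu Q(t')\,dt',\qquad Q(-\infty)=\sigma.
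\]
If $\sup(|Q|+|tQ'|)$ is bounded, the right-hand side is $O(|t|^{\mu-2})$, also for complex $Q$. For large $t_0$, integration therefore maps a fixed ball holomorphically into a small ball about $\sigma$. By Cauchy's estimate this map is a contraction, and its fixed point is analytic in $\sigma$.

\paragraph{Solutions that blow up.}
The function $H=(p^2/2+\tau p-a)/(1+\mu)$ satisfies $H'=p$, and $F=e^{-H/2}$ solves
\[
F''-\tau F'+(1+\mu)F\log F=0.
\]
An energy estimate bounds $F$ and $F'$ on bounded time intervals. Blow-up at a time $Y$ thus means that $F(Y)=0$. Here $F'(Y)<0$, by Osgood's uniqueness criterion. So $u\sim2/(Y-t)$. The function $x=u'-u^2/2$ satisfies $x'=\tau-(1+\mu)u$, and hence $x=O(\log u)$. For large $u$, take $u$ as the independent variable. The integral $\int du/(x+u^2/2)$ converges uniformly for nearby complex data, which gives openness and analyticity.

\paragraph{Global solutions.}
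Suppose that $p>0$ and $\vartheta\ge1$ at a time with $\tau\ge2$. By~\eqref{pa} this persists, so $a'\ge pa$ and the solution blows up. Hence, for a global solution,
\begin{equation}\label{two}
\tau<2\quad\text{at every zero where $p$ crosses upwards},
\end{equation}
and $p$ eventually has constant sign. From then on $\vartheta>0$. Otherwise $\vartheta$ would stay negative, $p$ would be bounded, and $\vartheta$ would reach $-\infty$ in finite time.

If $p<0$, then $u'<\mu$. The inequalities $\vartheta>0$ and $\vartheta'\le u\vartheta-1$ give $\vartheta\ge\int_0^\infty e^{-uh-\mu h^2/2}dh$. This first yields $\vartheta\ge(1-o(1))/(\mu t)$, so that $u\sim p\to-\infty$. It then yields $\vartheta\ge|p|$, and hence blow-up.

So $p>0$ and $0<\vartheta<1$ for large $t$. Then
\[
\vartheta(t)=\int_t^\infty\exp\Big(-\int_t^{t'}(u-\vartheta)\Big)dt'\le\frac1{u-1}.
\]
Thus $u'$ is bounded, and the same formula gives $u\vartheta\to1$. From $p'=(1+o(1))p/(p+\mu t)$ we conclude that $p/t\to1-\mu$ and $a\to1-\mu$.

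\paragraph{Transversality.}
Fix a canard value, and let $p$ have $n$ zeros; $n$ is odd. The variational equation is
\begin{equation}\label{var}
\varphi''-u\varphi'+(1-a)\varphi=0.
\end{equation}
Let $\varphi_-=\partial_\sigma u_\sigma$, and let $\varphi_+$ be a solution tangent to $\{w=0\}$ for large positive $t$. On that manifold $u'$ is a smooth function of $(t^{-2},u/t)$. So we may assume that $\varphi_\pm>0$ and $\varphi_\pm'/\varphi_\pm=O(1/t)$ near $\pm\infty$.

For any nonzero solution of~\eqref{var}, the Wronskian $\mathcal W=e^{-U}(a\varphi'-a'\varphi)$ satisfies
\begin{equation}\label{wr}
\mathcal W'=-\mu a\varphi e^{-U}.
\end{equation}
It follows that $\varphi$ vanishes in each component of $\{a\ne0\}$. Indeed, suppose that $a\varphi>0$ on such a component. If $\mathcal W<0$ somewhere, we get a sign contradiction at a finite right endpoint, or $\varphi/a\to-\infty$ at an infinite one. The left endpoint likewise excludes $\mathcal W>0$. Hence $\varphi$ has at least $n$ zeros.

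Introduce continuous angles by $\cot\alpha=\varphi'/\varphi$ and $\cot\alpha_0=\vartheta+p/3$. Both cross multiples of $\pi$ upwards. Normalise $\alpha_0,\alpha_+\in(0,\pi)$ near $+\infty$. Near $-\infty$, take $\alpha_-$ in $(-n\pi,(1-n)\pi)$, the interval that contains $\alpha_0$.

\begin{lemma}\label{l:angle}
We have $\alpha_+>\alpha_0$ for all $t\ge0$.
\end{lemma}

Assume the lemma. Applied to the canard $-u(-t)$, it gives $\alpha_-<\alpha_0$ for $t\le0$. Hence $\alpha_-<\alpha_+$ at $t=0$, and so for all $t$. Since $\varphi_-$ has at least $n$ zeros, $0<\alpha_-<\alpha_+<\pi$ for large $t$. There $\varphi_-<0$ and $\varphi_-'-(\varphi_+'/\varphi_+)\varphi_-<0$. This is the inequality $\partial_\sigma w<0$.

\begin{proof}[Proof of Lemma~\ref{l:angle}]
The function $K=\cot\alpha_0-\cot\alpha$ satisfies
\[
K'=-V-2AK+K^2,\qquad V=p(2p+3\tau)/9,\qquad A=\vartheta-p/6-\tau/2.
\]
Where $p>0$ and $t\ge0$ we have $V>0$, so $\alpha$ can cross $\alpha_0$ only downwards. The lemma holds for large $t$. Suppose that $t_*\ge0$ is the last time at which $\alpha_+=\alpha_0$. By Sturm comparison, $p<0$ on some interval $(t_*,t_1)$, which is followed by a maximal interval $(t_1,t_2)$ with $p>0$. Here $t_2\le\infty$, and $0<\tau_1:=\mu t_1<2$.

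We compare the times $t_1+h$ and $t_1-h$ for $0<h\le h_*:=t_1-t_*$, using the subscripts $r$ and $l$. Such reflections of Sturm arcs are classical~\cite{Makai}. Put $q=-p_l$, $E=e^{\tau_1h}$, $A_r=A(t_1+h)$ and $A_l=-A(t_1-h)$.

\emph{Step 1: reflection.} We show that $t_1+h_*<t_2$ and
\begin{equation}\label{refl}
p_r\ge Eq,\qquad A_r-A_l\ge(p_r-q)/3.
\end{equation}
The function $\omega=pe^{-U/2}$ solves $\omega''+Q\omega=0$, where now $Q=1+u'/2-u^2/4$ and $2Q'=-(1+\mu)p-\mu\tau$. For small $h$ we have $p_r>q$. As long as this holds, $Q_l>Q_r$, so $\omega_r/|\omega_l|$ increases strictly from $1$. Since $U_r-U_l\ge2\tau_1h$ and $A=\omega'/\omega+p/3$, we obtain~\eqref{refl}, and $p_r>q$ persists. The Wronskian of $\omega_r$ and $|\omega_l|$ is still nonzero at $h_*$, so $p_r(h_*)>0$.

\emph{Step 2: a comparison solution.} If $t_2=\infty$, take $\varphi=\varphi_+$. Otherwise take the solution with $\alpha(t_2)=\alpha_0(t_2)$. Then $\alpha\le\alpha_+$, and on $[t_1,t_2)$ we have $\alpha>\alpha_0$ and, after a choice of sign, $\varphi>0$. In the first case $a>0$ on $[t_1,\infty)$ and $\mathcal W\to0$. In the second, $\mathcal W>0$ at the first zero of $a$ after $t_1$. By~\eqref{wr}, $\mathcal W(t_1)>0$, that is, $(\varphi'/\varphi)(t_1)>\tau_1$.

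Decrease $\alpha$ slightly, keeping this inequality and keeping $K_r>0$ on $(0,h_*]$. Now $\alpha<\alpha_+$, so on the left $\alpha$ first meets $\alpha_0$ at some $h_1<h_*$.

From here on, primes denote $d/dh$, and $a,\tau$ are evaluated at $t_1-h$. Put $d=a/q+\tau/2$ and $\Omega=1+\mu/2-\tau^2/4>0$. Then
\begin{equation}\label{left}
q'=a=qd-\tau q/2,\qquad d'=a-d^2-\Omega,\qquad\Omega'=\mu\tau/2,\qquad A_l=d-q/6.
\end{equation}
Also $(a/q)'\ge-(1+a/q)^2$ while $a\ge0$, so
\begin{equation}\label{short}
d\ge a/q\ge1/h-1\qquad(h\le1).
\end{equation}
The functions $X_r=1/K_r$ and $X_l=1/K_l$ satisfy
\[
X_r'=V_rX_r^2+2A_rX_r-1,\qquad X_l'=-V_lX_l^2+2A_lX_l+1.
\]
They start as $\pm h+\beta h^2+O(h^3)$, with $\beta=(\varphi'/\varphi)(t_1)-\tau_1/2>0$. Since $V_r>V_l$ and $A_r>A_l$, the sum $X_r+X_l$ stays positive. So $X_l$ is finite on $(0,h_1)$ and tends to $+\infty$ at $h_1$, while $X_r$ stays finite and positive.

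\emph{Step 3: $X_r>X_l$ as long as $d>0$.} While $X_r>X_l$, put $W=2/(X_r-X_l)$. Then $X_r\ge1/W$ and $X_r>|X_l|$. Using~\eqref{refl} and $E-1\ge\tau h$, we get
\[
V_rX_r^2+V_lX_l^2\ge\Big(\tfrac49q^2+\tfrac49\tau hq^2+\tfrac13\tau^2hq\Big)W^{-2},\qquad A_r-A_l\ge\tfrac13\tau hq.
\]
Therefore
\[
W'\le W^2-2A_lW-\tfrac29q^2-\tfrac16\tau q\,h\big(2W+\tfrac43q+\tau\big).
\]
On the other hand, by~\eqref{left}, the function $\overline W=d-\frac23q+\Omega/d$ satisfies
\[
\overline W'=\overline W^2-2A_l\overline W-\tfrac29q^2-\tfrac16\tau q+\frac{\tau q\Omega}{2d^2}+\frac{\mu\tau}{2d}.
\]
Where $W\ge\overline W$, we have $h(2W+\frac43q+\tau)\ge h(2d+2\Omega/d+\tau)\ge1$. For $h\le1/2$ the last inequality follows from~\eqref{short}, and for $h\ge1/2$ from $4\sqrt\Omega+\tau\ge2$. At such points,
\[
(W-\overline W)'\le(W+\overline W-2A_l)(W-\overline W).
\]
Each of $W,\overline W,A_l$ is $1/h+O(h)$ at $0$. Gronwall's inequality gives $W\le\overline W$, so $X_r-X_l$ cannot vanish while $d>0$.

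\emph{Step 4: contradiction.} Let $h_2<h_1$ be the last point with $X_l=X_r$. By Step 3, \eqref{left} and~\eqref{short}, we have $h_2\ge1$, and on $[h_2,h_1]$ we have $d\le0$ and $d'\le-d^2-\Omega$. Put $G=K_l/q$, so that $G\ge0$ there and $G(h_1)=0$.

At $h_2$ we have $(K_l-K_r)'\le0$, and hence $2K_l^2\ge V_r+V_l\ge\frac29q^2(1+E^2)$. Thus
\begin{equation}\label{low}
G(h_2)\ge\tfrac13\sqrt{1+E(h_2)^2}>0.47.
\end{equation}
A direct computation gives
\[
G'=\tau\big(\tfrac12G-\tfrac13\big)-3dG+q\big(\tfrac23-G\big)\big(\tfrac13+G\big).
\]
So $G$ cannot cross $2/3$ downwards. Hence $G\le2/3$ and $G'\ge-\tau/3$ on $[h_2,h_1]$. Now~\eqref{low} gives $E(h_2)^2\le3$, whence $\tau_1<0.6$ and $\Omega>0.9$. The inequality for $d'$ gives $h_1-h_2\le\pi/(2\sqrt{0.9})<2$. Therefore $G(h_2)<0.4$, contradicting~\eqref{low}.
\end{proof}

Finally, the estimate~\eqref{short} shows that each component of $\{p<0\}$ contained in $t>0$ has length at least $1$. With~\eqref{two} and the symmetry $u(t)\mapsto-u(-t)$, this bounds the number of zeros of $p$, and hence the number of its maxima.\qed

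\section*{Appendix C}
We prove Proposition~\ref{p:ret}. We use repeatedly that a uniformly convergent family which is bounded in $C^{j+1}$ converges in $C^j$. By \emph{scale $r$} we mean the coordinates $(x/r^2,y/r,z/r)$. In them, \eqref{sys} is a slow-fast system with small parameter $\eps/r^2$, depending smoothly on $r\ge0$.

\paragraph{Regular passages.}
Along a regular singular orbit, the transition map between two cross-sections converges to the singular one, with error $O(\eps^{2/3})$~\cite{Fen,SW04}. The convergence holds in $C^j$, including parameters. Estimates of this kind are due to~\cite{GWY}; we give a short proof.

Away from jump points, the derivative bounds follow from Fenichel's normal form. Near a jump point, the Morse lemma and a change of time let us assume that $\phi=x+z^2/2+O(\eps)$ is the fast velocity of $z$. Using $\phi$ in place of $x$, we get
\[
d\phi/dz=z+\eps b_1/\phi,\qquad dy/dz=\eps b_2/\phi\qquad(|z|\le z_0),
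\]
with $b_1>0$ and $b_2$ smooth. At $z=-z_0$, the function $\phi/\eps\asymp1$ has bounded derivatives.

Let $\omega'=z+\eps/\omega$ with $\omega(-z_0)=\eps/z_0$. Then $\omega$ increases, and $\int\eps/\omega\,dz=[\omega-z^2/2]$ is bounded. The ratio $\varrho=\phi/\omega$ solves
\[
\varrho'=\frac z\omega-\frac{\omega'}\omega\varrho+\frac{\eps b_1}{\omega^2\varrho}
=\frac{\omega'}{\omega}(1-\varrho)+\frac{\eps}{\omega^2}\Big(\frac{b_1}\varrho-1\Big),
\]
so $\varrho\asymp1$. For small $z_0$, the $\varrho$-derivative of the right-hand side is at most $-\eps/(C\omega^2)$, and all its other derivatives are $O(\eps/\omega^2)$. By induction on the order, any derivative $(\varrho_*,y_*)$ with respect to data or parameters satisfies
\[
|\varrho_*(z)|\le C\big(1+\sup\nolimits_{z'\le z}|y_*(z')|\big),\qquad|y_*'|\le C(\eps/\omega)(1+|\varrho_*|+|y_*|).
\]
Gronwall's inequality bounds both.

By (H2), this applies to the return from a section $z=z_0>0$ near the node to $\Sigma$. Its $w$-component is exponentially small in $C^j$, by~\eqref{chart}. We define $\hat\delta$ as its $s$-component at $x=y=0$.

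\paragraph{Escape from the node.}
Let $r\ge\sqrt\eps$. Suppose that an orbit reaches $z=Rr$, with $R$ large and $|x|+y^2$ much smaller than $z^2$. Up to $z=z_0$ we have $g\asymp z^2$, $dx/dz=\eps f_1/g$ and $dy/dz=\eps/g$. So $x$ changes by $O(\eps L)$ and $y$ by $O(\eps/(Rr))$. In the equations for $(x/r^2,y/r)$, all derivatives of positive order of the right-hand sides are $O(r/z^2)$, which has bounded integral. The exit values thus have bounded derivatives, and as $r\to0$,
\begin{equation}\label{esc}
P=\hat\delta+c\,y_{\rm exit}+o(r)\quad\text{in }C^j.
\end{equation}

\paragraph{Approach to the node; statements a) and c).}
Let $\Xi=(v_s(y)-v)(|y|/r)^{1-\mu}$. The function $Z(y,e,v_s)-y\,dv_s/dy$ vanishes when $e=0$ and when $y=0$. Hence
\[
\frac{d\Xi}{d\log|y|}=\Xi\cdot O\big(|y|+e+|v-v_s|\big)+O\big(|y|e\,(|y|/r)^{1-\mu}\big).
\]
Take $\Xi$ bounded and $Rr\le|y|\le y_0$, with $R$ large. The right-hand side and its derivatives in $\Xi$ and $\delta$ have uniformly bounded integrals, and the last term contributes $O(\sqrt\eps)$. On $|y|\gg r$ only the term $O(|y|)\Xi$ survives in the limit. It contributes a positive factor, which we absorb in the definition of $s$.

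Consequently, as $r\to0$, the orbit with $s=\lambda r^{1-\mu}$ converges at scale $r$, in $C^j$ with respect to $\lambda$, to the solution asymptotic to $z=y+\lambda|y|^\mu$. This is a solution of~\eqref{nf} if $r=\sqrt\eps$, and of the reduced flow if $\eps/r^2\to0$.

Take $r=\sqrt\eps$. Regular perturbation and~\eqref{esc} give a). Near a canard value, consider $w$ on a section $\{e=e_0,\ y>0\}$. By Proposition~\ref{p:nf} it has a simple zero as a function of $\sigma$, with negative slope. This zero defines $s_k$, and $\partial_\delta s_k=O(L\eps^{(1-\mu)/2})$.

Now let $\eps/r^2\to0$ and $\lambda<0$. The reduced orbit reaches a jump point at $y=C|\lambda|^{1/(1-\mu)}$. The passage is regular at scale $r$, and~\eqref{esc} gives c).

\paragraph{Leaving the repelling manifold; statement b).}
Near a canard, the orbits cut the section $e=e_0$ in a graph $v=v_1(w)$ with bounded derivatives. After changing $\lambda$ by $o(1)$ in $C^j$, they start with $w=\mp e^{-T\lambda}$. Use $\varsigma=\log|w|+T\lambda$ as the independent variable:
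\[
\frac{d\log\Theta}{d\varsigma}=\frac1{\Theta\Lambda},\qquad\frac{dv}{d\varsigma}=\frac Z{2\Theta\Lambda}.
\]
Here $\Theta\asymp1+\varsigma$. The right-hand sides and all their derivatives in $(\log\Theta,v,w)$ are $O(1/\Theta)$.

Let $2\lambda_0$ be a positive lower bound for $\lambda$. While $|w|\le e^{-T\lambda_0}$, we may set $w=0$ in the equations and in the data. By Gronwall's inequality, this costs $O(T^Ce^{-T\lambda_0})$ in $C^{j+1}$. We are left with one fixed solution, evaluated at $\varsigma=T(\lambda-\lambda_0)$. Its $\lambda$-derivatives are bounded, since $\Theta\asymp T$ there. From there to $|w|=\bar w$, the variable $\log|w|$ covers an interval of length $O(T)$ that does not depend on $\lambda$, and the coefficients are $O(1/T)$. The final values of $\log(\Theta/T)$ and $v$ are thus bounded in $C^{j+1}$.

Since $v=1$ attracts, $\Lambda=1+o(1)$ except during a time $o(T)$. Hence $\Theta/T\to\lambda$ and $v\to1$. At scale $r=\sqrt{\eps T}$, the orbit therefore leaves along the fast fibre of the point $y=z=\sqrt{2\lambda}$. It jumps away if $w>0$ and back if $w<0$. The remaining passage is regular, so $y_{\rm exit}/r\to\kappa_\pm\sqrt{2\lambda}$. Formula~\eqref{esc} gives b).

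\paragraph{The funnel; statement d).}
The operator $\varphi\mapsto\eps\varphi_{yy}-\mu y\varphi_y+\varphi$ acts on polynomials in $(y,\eps)$ of given weight. It is triangular, with diagonal entries $1-\mu i\ne0$. As in~\cite{Benoit}, we can therefore construct an approximate weak canard $z=\mu y+O_2$ to any order. Define its $x$-coordinate by the fast equation. In the chart we get a curve $(\tilde v,\tilde w)$ that solves~\eqref{chart} up to an error $e\,O(|y|^n)$, where we take $n>1+1/\mu$. Variation of constants in the hyperbolic direction gives $\tilde w=O(|y|^n)$ for $|y|\le y_0/2$.

Let $s=r^{1-\mu}$, with $\sigma$ large and $s$ small. By the approach estimate, at some $|y|\asymp r$ the difference $\upsilon=v-\tilde v$ is small, and $|\upsilon|\asymp|s\partial_s\upsilon|\asymp1$. Afterwards,
\[
\frac{d\upsilon}{d\log|y|}=\Big(\frac1\mu-1+O(|\upsilon|+|y|+e)\Big)\upsilon+O(|y|^n).
\]
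The errors are integrable, here and in the variational equation. At $e=e_0$ we obtain
\[
|\upsilon|\asymp|s\partial_s\upsilon|\asymp(\sqrt\eps/r)^{1/\mu-1}=\sigma^{-1/\mu}\gg\eps^{n/2}.
\]
For $1/\mu\notin\mathbb N$, the attracting and repelling manifolds of~\eqref{nf} meet transversally along $u=\mu t$~\cite{SW01}. So on $\{e=e_0,\ y>0\}$ the orbits again lie on a graph $v=v_1(w)$ with bounded derivatives, and
\[
v_1(0)=\mu+O(\sqrt\eps),\qquad|w|\asymp|s\partial_sw|\asymp\sigma^{-1/\mu}.
\]
Apply the argument for b) with $T=\log\sigma=O(L)$. Now $v-\mu=O(\sqrt\eps\,T^C)+o(1)$ throughout, so $\Lambda$ is close to $\mu$ rather than $1$. We get $y_{\rm exit}=\sqrt{\eps T}\,(C\sqrt\lambda+o(1))$ in $C^1$, with $C>0$, for either direction of the jump. The chain rule gives d).

\paragraph{Statement e).}
During the approach, $v$ does not depend on $w$, and $w$ becomes exponentially small together with its derivatives. Every later stage has derivatives $O(\eps^{-C})$. For the stage along the repelling manifold, this holds because it lasts a time $\Theta=O(L)$ in a bounded vector field. The final return contracts $w$ exponentially. This proves e).

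\paragraph{Counting SAOs; statement f).}
Where $dz/dy=\mu$, differentiating the fast equation gives
\[
\eps\,d^2z/dy^2=\mu y-z+O_2.
\]
So outside the $\sqrt\eps$-region and a thin cone about $z=\mu y$, critical points of $z-\mu y$ are maxima if $z>\mu y$ and minima if $z<\mu y$. For $\sigma$ bounded above, orbits cross that cone, outside the $\sqrt\eps$-region, only during fast jumps, where $|dz/dy|$ is large.

The approach to the node has $z<\mu y$ and adds no maximum. A segment in $z>\mu y$ that begins and ends with $dz/dy>\mu$ adds none either, since it contains no minimum. A jump back begins with $dz/dy>\mu$ and leaves $z>\mu y$ with $dz/dy<\mu$, so it adds exactly one. Inside the $\sqrt\eps$-region, the maxima are nondegenerate and persist.

The count is therefore constant between canard values. Just below a canard value it equals the count of the canard, and just above it is larger by one. The canard $u_0=t$ has count zero, and the counts are bounded by Proposition~\ref{p:nf}. Hence the canard values form a finite set $0=\sigma_0<\dots<\sigma_m$, and f) holds. By transversality, c) and d), the number $m$ is the same for all small $\delta$.\qed

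\begin{thebibliography}{99}\small
\bibitem{Benoit} E. Beno\^{\i}t, \emph{Canards et enlacements}, Publ. Math. IH\'ES 72 (1990), 63--91.
\bibitem{BGK} N. Berglund, B. Gentz and C. Kuehn, \emph{Hunting French ducks in a noisy environment}, J. Differential Equations 252 (2012), 4786--4841.
\bibitem{BKW} M. Br{\o}ns, M. Krupa and M. Wechselberger, \emph{Mixed mode oscillations due to the generalized canard phenomenon}, Fields Inst. Commun. 49 (2006), 39--63.
\bibitem{review} M. Desroches, J. Guckenheimer, B. Krauskopf, C. Kuehn, H. M. Osinga and M. Wechselberger, \emph{Mixed-mode oscillations with multiple time scales}, SIAM Rev. 54 (2012), 211--288.
\bibitem{source} M. Desroches, A. Guillamon, E. Ponce, R. Prohens, S. Rodrigues and A. E. Teruel, \emph{Canards, folded nodes and mixed-mode oscillations in piecewise-linear slow-fast systems}, arXiv:1606.03643.
\bibitem{Fen} N. Fenichel, \emph{Geometric singular perturbation theory for ordinary differential equations}, J. Differential Equations 31 (1979), 53--98.
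\bibitem{GAK} A. Granados, L. Alsed\`a and M. Krupa, \emph{The period adding and incrementing bifurcations: from rotation theory to applications}, SIAM Rev. 59 (2017), 225--292.
\bibitem{G08} J. Guckenheimer, \emph{Return maps of folded nodes and folded saddle-nodes}, Chaos 18 (2008), 015108.
\bibitem{GH} J. Guckenheimer and R. Haiduc, \emph{Canards at folded nodes}, Mosc. Math. J. 5 (2005), 91--103.
\bibitem{GWY} J. Guckenheimer, M. Wechselberger and L.-S. Young, \emph{Chaotic attractors of relaxation oscillators}, Nonlinearity 19 (2006), 701--720.
\bibitem{Koper} M. T. M. Koper, \emph{Bifurcations of mixed-mode oscillations in a three-variable autonomous Van der Pol--Duffing model with a cross-shaped phase diagram}, Phys. D 80 (1995), 72--94.
\bibitem{Kris} K. U. Kristiansen, \emph{On the pitchfork bifurcation of the folded node and other unbounded time-reversible connection problems in $\mathbb R^3$}, arXiv:2003.06817.
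\bibitem{KPK} M. Krupa, N. Popovi\'c and N. Kopell, \emph{Mixed-mode oscillations in three time-scale systems: a prototypical example}, SIAM J. Appl. Dyn. Syst. 7 (2008), 361--420.
\bibitem{KVDC} M. Krupa, A. Vidal, M. Desroches and F. Cl\'ement, \emph{Mixed-mode oscillations in a multiple time scale phantom bursting system}, arXiv:1202.2705.
\bibitem{Kuehn} C. Kuehn, \emph{On decomposing mixed-mode oscillations and their return maps}, arXiv:1010.2414.
\bibitem{Makai} E. Makai, \emph{On a monotonic property of certain Sturm--Liouville functions}, Acta Math. Acad. Sci. Hungar. 3 (1952), 165--172.
\bibitem{MS} J. Maselko and H. L. Swinney, \emph{Complex periodic oscillations and Farey arithmetic in the Belousov--Zhabotinskii reaction}, J. Chem. Phys. 85 (1986), 6430--6441.
\bibitem{SW01} P. Szmolyan and M. Wechselberger, \emph{Canards in $\mathbb R^3$}, J. Differential Equations 177 (2001), 419--453.
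\bibitem{SW04} P. Szmolyan and M. Wechselberger, \emph{Relaxation oscillations in $\mathbb R^3$}, J. Differential Equations 200 (2004), 69--104.
\bibitem{W05} M. Wechselberger, \emph{Existence and bifurcation of canards in $\mathbb R^3$ in the case of a folded node}, SIAM J. Appl. Dyn. Syst. 4 (2005), 101--139.
\end{thebibliography}
\end{document}
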